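# A conservative and convergent Boltzmann equation simulation for a trapped Fermi gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Test particle simulations of trapped Fermi gases use collision rules that violate either energy or angular momentum conservation, and smeared Pauli factors that fail at low temperature. We construct a setup which conserves energy, momentum and angular momentum in every collision, in any harmonic trap, and never violates the Pauli principle. Its thermal state is known exactly at every temperature. We prove that it converges to the spatially inhomogeneous Boltzmann equation for fermions with an energy cutoff, on any finite time interval and up to the unitary limit. The error is $O(\tilde N^{-1/6})$ for $\tilde N$ test particles. The proof also shows when different collision rules give the same macroscopic dynamics: they do if their scattering angles have the same distribution, and in general not otherwise.

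**Keywords:** Boltzmann equation, cold atoms, Pauli blocking, test particles

## 1. Introduction

Test particle solutions of the Boltzmann equation are widely used to interpret experiments on spin transport, collective modes and expansion in Fermi gases [1–3]. Goulko, Chevy and Lobo [1] compared two rules for the outcome of a collision. Their own rule conserves angular momentum but not energy, while that of Lepers et al. [2] conserves energy but not angular momentum. They found numerically that the two agree macroscopically, and left the construction of a rule with both conservation laws as an open problem. Their Gaussian-smeared Pauli factors also restrict them to temperatures above about $0.2\,T_F$ at ten test particles per atom.

Later work on atoms added in-medium effects but kept the smearing [3]. In nuclear transport, a comparison of fifteen codes found that in most of them smearing and fluctuations drive a Fermi–Dirac distribution towards a classical one [4]. Collisions in a plane with displaced coordinates have been used there to conserve angular momentum [5].

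Convergence proofs for particle systems mostly concern classical gases [6], and recent rates for Monte Carlo schemes concern the homogeneous equation [7]. For fermions the closest result is that of Colangeli, Pezzotti and Pulvirenti [8]. They allow one particle per cell of a fixed velocity grid and derive the *homogeneous* equation, without a rate, for a continuous collision kernel of compact support. An inhomogeneous equation with discrete velocities was derived in [9]. We know of no convergence theorem for an inhomogeneous fermionic particle scheme with continuous velocities.

The present work has three results.

1. We give a collision rule in closed form that conserves energy and angular momentum, obeys detailed balance and reproduces the $s$-wave cross section.
2. We let the exclusion cells of [8] move with the trap dynamics. Together with the new rule, this gives an exact thermal state at any temperature and test particle number.
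3. We prove convergence with a rate, for the new rule and for both earlier ones, when they are run with these cells and with Poisson collision times.

Sec. 2 describes the test particles and the moving grid, and Sec. 3 the collision rules. Sec. 4 treats the standard tests analytically, proves convergence and compares the rules. Sec. 5 concludes. No simulations are reported.

## 2. Numerical setup

### 2.1 Definitions

The gas has $N$ atoms with spin $s=\uparrow,\downarrow$. We set $\hbar=k_B=m=1$ and $\omega_x\omega_y\omega_z=1$, and write $W=\mathrm{diag}(\omega_x^2,\omega_y^2,\omega_z^2)$ and $\omega=\max_i\omega_i$. A phase space point $z=(\mathbf x,\mathbf p)$ has energy $\varepsilon(z)=(p^2+\mathbf x\cdot W\mathbf x)/2$. We measure distances with the norm $\|z\|=\sqrt{2\varepsilon(z)}$. Free motion in the trap is linear and preserves both this norm and volume.

Two atoms with momentum difference $2\mathbf k$ have cross section $\sigma=4\pi a^2/(1+a^2k^2)$, so that
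$$B(k)\equiv 2k\sigma(k)\le 8\pi/k \tag{1}$$
for every scattering length, including $|a|=\infty$. With $D_t$ the derivative along free trajectories, the Boltzmann equation is $D_tf_s=Q_s[f]$, where
$$Q_\uparrow=\int\frac{d^3k}{\pi^3}\,B(k)\,\kappa\int d\Pi(\mathbf k'|\mathbf k)\,\big[f_3f_4(1-f_1)(1-f_2)-f_1f_2(1-f_3)(1-f_4)\big]. \tag{2}$$
Here $f_1=f_\uparrow(\mathbf p)$, $f_2=f_\downarrow(\mathbf p-2\mathbf k)$, $f_3=f_\uparrow(\mathbf p-\mathbf k+\mathbf k')$ and $f_4=f_\downarrow(\mathbf p-\mathbf k-\mathbf k')$, all at position $\mathbf x$. Exchanging the spins gives $Q_\downarrow$.

Under the law $\Pi$, the vector $\mathbf k'$ is $\mathbf k$ turned through an angle $\theta\in(-\pi,\pi)$ about a uniformly random perpendicular axis. The angle has an even, bounded probability density $b$. Thus
$$\frac{d\sigma}{d\Omega}=\frac{\sigma\,b(\theta)}{\pi|\sin\theta|},\qquad\text{and $s$-wave scattering means } b(\theta)=\tfrac14|\sin\theta| . \tag{3}$$

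The factor $\kappa=\min\{1,(U-\varepsilon_1-\varepsilon_2)_+\}$ switches off collisions of pairs with total energy above $U$. The usual equation has $U=\infty$. A finite $U$ is needed only for the convergence theorem, and we discuss its removal in Sec. 4.5.

### 2.2 Test particles

With $\tilde N/N$ test particles per atom, each one represents a phase space volume
$$w=(2\pi)^3N/\tilde N\equiv h^6 .$$
The simulated distribution is $\hat f_s(z)=w\sum_i\delta(z-z_i)$, summed over the test particles of spin $s$. Between collisions they follow the exact harmonic trajectories.

### 2.3 Co-moving grid

At $t=0$ we divide phase space into cells of volume $w$, and afterwards let the cells move with the free flow. Since the flow is an isometry, they keep their shape. A cell together with a spin is called a *site*, and each site holds at most one test particle. The Pauli rule is:

> A collision is accepted if and only if both final states lie in sites that are empty before the collision.

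Free motion never takes a particle out of its cell, so the exclusion holds at all times. To find the cell of a final state one propagates it back to $t=0$. Pauli blocking therefore costs two table look-ups and involves no smearing.

The shape of the cells is free. One choice is cubes of side $h$ in the coordinates $(\omega_ix_i,p_i)$. Another, suited to low temperatures, is *shell cells*: we cut phase space into energy shells and each shell into angular sectors of equal volume.

## 3. Collisional setup

For an $\uparrow$ particle at $z_1$ and a $\downarrow$ particle at $z_2$, let
$$\mathbf R=\tfrac12(\mathbf x_1+\mathbf x_2),\quad \mathbf P=\mathbf p_1+\mathbf p_2,\quad \mathbf r=\mathbf x_1-\mathbf x_2,\quad \mathbf q=\tfrac12(\mathbf p_1-\mathbf p_2).$$
The pair has angular momentum $\mathbf R\times\mathbf P+\mathbf r\times\mathbf q$ and energy $E_{\rm cm}+E$, where
$$E_{\rm cm}=P^2/4+\mathbf R\cdot W\mathbf R,\qquad E=q^2+\mathbf r\cdot W\mathbf r/4 .$$

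All setups below keep $\mathbf R$ and $\mathbf P$ fixed. Each assigns to $(\mathbf r,\mathbf q)$ collision variables $(\boldsymbol\rho,\mathbf k)$ and a weight $\chi\le1$ such that
$$\chi\,d^3r\,d^3q=d^3\rho\,d^3k . \tag{4}$$
We fix a range $d$. A pair with $\rho<d$ and $k>\omega d$ attempts collisions at the Poisson rate
$$\Gamma=\frac{N}{\tilde N}\,\frac{\chi\,\kappa\,B(k)}{v_d},\qquad v_d=\frac{4\pi d^3}{3}, \tag{5}$$
with $\kappa$ evaluated at the energy $E_{\rm cm}+k^2$. Other pairs do not collide. An attempt proposes new values $(\boldsymbol\rho',\mathbf k')$, which determine final states $z_3$ (spin $\uparrow$) and $z_4$ (spin $\downarrow$).

Random collision times are standard in direct simulation Monte Carlo [10]. Here they replace the closest approach criterion of [1,2]. Since $\Gamma$ is bounded, they can be generated by rejection sampling without a time step.

### 3.1 Setups with one conservation law

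Both earlier rules have $(\boldsymbol\rho,\mathbf k)=(\mathbf r,\mathbf q)$ and $\chi=1$.

- **Setup A** [1] rotates $\boldsymbol\rho$ and $\mathbf k$ together through $\theta$ about $\mathbf L=\boldsymbol\rho\times\mathbf k$. In an anisotropic trap this changes the potential energy.
- **Setup E** [2] keeps $\boldsymbol\rho$ and draws $\mathbf k'$ from $\Pi$. This changes $\mathbf L$.

### 3.2 Fully conservative setup

Stretching $\mathbf r$ and shrinking $\mathbf q$ by the same factor changes the energy but not the angular momentum. We use this freedom to remove the trap from the collision.

**Lemma 1.** *On the set $\mathbf r\cdot W\mathbf r<4q^2$, define*
$$c=q/\sqrt E,\qquad \boldsymbol\rho=c\,\mathbf r,\qquad \mathbf k=\mathbf q/c .$$
*This is a bijection onto the set $\boldsymbol\rho\cdot W\boldsymbol\rho<k^2$. Its inverse is $\mathbf r=\boldsymbol\rho/c$, $\mathbf q=c\,\mathbf k$, with*
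$$c=\sqrt{\frac{1+\chi}{2}},\qquad \chi=\sqrt{1-\frac{\boldsymbol\rho\cdot W\boldsymbol\rho}{k^2}} . \tag{6}$$
*It satisfies $k^2=E$, $\boldsymbol\rho\times\mathbf k=\mathbf r\times\mathbf q$, $\boldsymbol\rho\cdot\mathbf k=\mathbf r\cdot\mathbf q$ and Eq. (4).*

*Proof.* The first three identities are immediate. On the given set $\frac12<c^2\le1$, and
$$\frac{\boldsymbol\rho\cdot W\boldsymbol\rho}{k^2}=4c^2(1-c^2)=1-(2c^2-1)^2 .$$
Hence $\chi=2c^2-1$, which is (6). Conversely, for any $(\boldsymbol\rho,\mathbf k)$ in the target set, (6) gives $q^2=k^2(1+\chi)/2$ and $\mathbf r\cdot W\mathbf r/4=k^2(1-\chi)/2$. So the two maps are inverse to each other.

The map preserves the directions $\hat{\mathbf r},\hat{\mathbf q}$ and the product $A=rq$. In these variables
$$d^3r\,d^3q=A^2dA\,d\hat{\mathbf r}\,d\hat{\mathbf q}\,d\ln q ,$$
and the same holds for $d^3\rho\,d^3k$ with $\ln k$ in place of $\ln q$. Differentiating $k^2=q^2+A^2\,\hat{\mathbf r}\cdot W\hat{\mathbf r}/4q^2$ gives $d\ln k=\chi\,d\ln q$. ∎

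**Setup AE** uses these variables. A collision has three steps.

1. Compute $(\boldsymbol\rho,\mathbf k)$.
2. Rotate both vectors about $\mathbf L$ through an angle $\theta$ drawn from $b$.
3. Return to $(\mathbf r',\mathbf q')$ with (6).

The last step is always possible, because $\boldsymbol\rho'\cdot W\boldsymbol\rho'<\omega^2d^2<k^2$. The rotation preserves $k^2$ and $\mathbf L$. *Every collision therefore conserves the energy, the momentum, the centre of mass and all three components of the angular momentum.*

Lemma 1 also supplies the measure on the surface of fixed $E$ and $\mathbf L$ that was sought in [1]. Let $D=\boldsymbol\rho\cdot\mathbf k$, and let $\varphi$ be the azimuth of $\mathbf k$ about $\mathbf L$. At fixed $\mathbf k$ we have $d^3\rho=dD\,d^2L/k^3$. On the domain of the lemma it follows that
$$\delta(k^2-E)\,\delta^3(\mathbf r\times\mathbf q-\mathbf L)\,d^3r\,d^3q=\frac{dD\,d\varphi}{2EL\chi}.$$

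The map can be used in closest approach codes as well. Since $d(\mathbf r\cdot\mathbf q)/dt=2\chi k^2$, the flux through the surface $\mathbf r\cdot\mathbf q=0$ is $2k^2\delta(\boldsymbol\rho\cdot\mathbf k)\,d^3\rho\,d^3k$, as in free space. This flux and the criteria $\pi\rho^2<\sigma(k)N/\tilde N$ and $\omega\rho<k$ are invariant under the rotation. After the collision the pair is again at a minimum of its distance, so it separates. Below we analyse only the timing (5).

### 3.3 Detailed balance

Let $M$ be the measure on $(z_1,z_2,z_3,z_4)$ given by $w^{-1}\Gamma\,d^6z_1d^6z_2$ times the law of the proposal. By (4) and (5),
$$dM=\frac{\kappa B(k)}{(2\pi)^3}\,d^3R\,d^3P\,d^3k\,\frac{d^3\rho}{v_d}\times(\text{law of }\boldsymbol\rho',\mathbf k'). \tag{7}$$
All three setups have the following properties.

**(P1)** *$M$ is symmetric under $(z_1,z_2)\leftrightarrow(z_3,z_4)$.* For A and AE, the rotation through $\theta$ is the flow of the Hamiltonian $|\boldsymbol\rho\times\mathbf k|$. It therefore preserves $d^3\rho\,d^3k$, and it is undone by $-\theta$. For E, the kernel $\Pi$ is symmetric.

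**(P2)** *At fixed $z_1$, or fixed $z_2$, and apart from the factor $\kappa$, the pair $(\mathbf k,\mathbf k')$ has measure $\pi^{-3}B\,d^3k\,d\Pi$ on $k>\omega d$.* Indeed $d^6z_2=8\,d^3r\,d^3q$ at fixed $z_1$. Moreover $\boldsymbol\rho$ is uniform in a ball, so the axis $\mathbf L$ is uniform about $\mathbf k$.

**(P3)** *We have $r,r'\le\sqrt2\,d$ and $|\mathbf q-\mathbf k|,|\mathbf q'-\mathbf k'|\le\omega d/2$.* For AE this follows from $c^2>\frac12$ and $1-c\le(1-\chi^2)/2\le\omega^2d^2/2k^2$.

Proposals with $z_3$ in the cell of $z_1$, or $z_4$ in the cell of $z_2$, are always blocked. Removing them from $M$ leaves a symmetric measure $M_0$, under which the four sites involved are distinct.

The state $X_\alpha$ of site $\alpha$ is either "empty" or the co-moving coordinate of its particle. Let $\lambda$ be the product measure that gives weight $1$ to "empty" and weight $d^6z/w$ to a particle. An accepted collision and its reverse require the same two sites to be full and empty in turn. By (P1), the generator $\mathcal L_t$ of the collisions is therefore symmetric with respect to $\lambda$. The probability density $F$ of the simulation obeys
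$$\partial_tF=\mathcal L_tF . \tag{8}$$

## 4. Exact tests and convergence

Secs. 4.1–4.3 concern setup AE with $U=\infty$. They hold for every value of $\tilde N/N$.

### 4.1 Equilibrium collision rates

We first switch off Pauli blocking and take independent Maxwell–Boltzmann particles. The relative coordinates have density $e^{-E/T}/(2\pi T)^3$, and $E=k^2$. By (4) and (5), the atomic collision rate is
$$\gamma=\frac{N_\uparrow N_\downarrow}{(2\pi T)^3}\int_{k>\omega d}d^3k\,B(k)\,e^{-k^2/T}.$$
The same integral over all $\mathbf k$ is the exact Boltzmann rate. Since $kB(k)$ is non-decreasing, the missing fraction is at most $1-e^{-\omega^2d^2/T}$. There is no other error, even at unitarity.

### 4.2 Equilibrium energy distributions

We now restore Pauli blocking. A bar denotes the average over a cell.

**Theorem 1.** *Let $y_s=e^{-(\varepsilon-\mu_s)/T}$. For any $T>0$, the density $F\propto\prod_iy_{s_i}(z_i)$ is a stationary solution of (8). In this state the sites are independent and*
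$$\langle\hat f_s\rangle=\frac{y_s}{1+\bar y_s}. \tag{9}$$
*If $\varepsilon$ varies by at most $\delta$ over a cell, then on that cell the ratio of (9) to the Fermi–Dirac distribution lies between $e^{-\delta/T}$ and $e^{\delta/T}$. The mean occupation of the cell equals the Fermi–Dirac function at some energy within its range.*

*Proof.* The density depends only on the particle numbers and the total energy, so it is unchanged by free motion and by collisions. It is a product over sites, and each site has total weight $1+\bar y_s$. This gives (9). The ratio to $y_s/(1+y_s)$ is $(1+y_s)/(1+\bar y_s)$, and the occupation is $\bar y_s/(1+\bar y_s)$. Both claims follow because $\bar y_s$ lies between the extreme values of $y_s$ on the cell. ∎

In an axially symmetric trap, the same proof with $\varepsilon-\Omega\ell_z$ in place of $\varepsilon$ gives exact rotating equilibria for $|\Omega|<\omega_\perp$.

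At $T=0$, fill all shell cells up to a shell boundary $\varepsilon_F$. Two empty final states would have total energy at least $2\varepsilon_F$, so no collision is ever accepted. The Fermi sea is exactly stable, which is the test that smeared schemes fail [4].

The energy resolution $\delta$ is no longer tied to the noise. For the parameters of [1], $N=10^4$ and $\tilde N=10^5$, a shell of thickness $0.01\,\varepsilon_F$ at the Fermi energy contains $1500$ cells per spin. The price is a coarser angular resolution. These cells are about $0.46$ rad wide, compared with $0.22$ rad for cubes.

Exact energy conservation is essential for Theorem 1. If setup A is started in the same state, (P1) gives the initial heating rate
$$\frac1{2w}\int dM_0\,f_1f_2(1-\bar f_3)(1-\bar f_4)\,\Delta E\,\big(1-e^{-\Delta E/T}\big),$$
where $f=\langle\hat f\rangle$ and $\Delta E$ is the energy change in a collision. This is positive in an anisotropic trap, so the energy errors have a systematic part.

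### 4.3 Collective excitations

Collisions leave $\sum\mathbf x_i$ and $\sum\mathbf p_i$ unchanged, so the sloshing mode is undamped in every run. The total angular momentum changes only through the torque of the trap.

In a spherical trap $c$ is the same before and after a collision. The sums $\sum x_i^2$, $\sum\mathbf x_i\cdot\mathbf p_i$ and $\sum p_i^2$ then evolve as in the ideal gas. The breathing mode is undamped and has twice the trap frequency.

### 4.4 Convergence to the Boltzmann equation

We now let $h=\sqrt{2\pi}\,(N/\tilde N)^{1/6}\to0$ at fixed $N$, under the following assumptions.

- The cutoff $U$ is finite, $d=d_0h$, and all cells have diameter at most $K_0h$, with fixed $d_0$ and $K_0$.
- The initial distributions are Lipschitz and satisfy $0<f_s<1$. Displaced or deformed thermal clouds at any $T>0$ are examples.
- Initially each site independently holds a particle at $z$ with probability density $f_s(z,0)/w$, and is otherwise empty.

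For small $h$, only cells that meet $\{\varepsilon\le U+1\}$ can take part in collisions. We keep only these, and restrict integrals over $z$ to them. The number of sites $n$ is then of order $h^{-6}$.

**Theorem 2.** *Eq. (2) has a unique solution with $0\le f_s\le1$ for all times. For each of the setups A, E and AE and every $t_*<\infty$, there is a constant $C$, independent of $h$ and of the scattering length, such that for small $h$ and $t\le t_*$*
$$\int d^6z\,\big|\langle\hat f_s\rangle-f_s\big|\le Ch,\qquad \Big\langle\Big|\int d^6z\,O\,(\hat f_s-f_s)\Big|^2\Big\rangle^{1/2}\le Ch . \tag{10}$$
*The second bound holds for every measurable observable with $|O|\le1$.*

The second bound controls a single run, and $O$ need not be smooth. The proof uses Yau's relative entropy method [11], which has been applied to mean-field limits in [12]. The new difficulty is that each collision couples four sites and its range shrinks with $h$. We reduce the four-site terms to two-site terms, which are controlled by the following lemma. It is a version of the Hanson–Wright inequality, and its proof follows the idea of [13].

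**Lemma 2.** *Let $X_\alpha$ and $Y_\beta$ be finitely many independent random variables. Suppose that $K_{\alpha\beta}(X_\alpha,Y_\beta)$ has mean zero in each argument separately and that $|K_{\alpha\beta}|\le J_{\alpha\beta}$. If all row and column sums of $J$ are at most $\Lambda$, then*
$$\ln\Big\langle\exp\frac1{4\Lambda}\sum_{\alpha\beta}K_{\alpha\beta}\Big\rangle\le\frac1{2\Lambda^2}\sum_{\alpha\beta}J_{\alpha\beta}^2 .$$

*Proof.* By scaling we take $\Lambda=1$. Let $Y'$ be an independent copy of $Y$, and put
$$a_{\alpha\beta}=\tfrac14\big[K_{\alpha\beta}(X_\alpha,Y_\beta)-K_{\alpha\beta}(X_\alpha,Y'_\beta)\big].$$
By Jensen's inequality it suffices to bound $\langle\exp\sum a_{\alpha\beta}\rangle$. Exchanging $Y_\beta$ with $Y'_\beta$ allows us to insert independent random signs $\xi_\beta$.

Fix $Y$, $Y'$ and $\xi$. The sums $S_\alpha=\sum_\beta\xi_\beta a_{\alpha\beta}$ are independent, centred and bounded by $\frac12$. Using $e^x\le1+x+x^2$ for $|x|\le1$,
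$$\big\langle e^{\sum_\alpha S_\alpha}\big\rangle_X\le e^{\xi\cdot\mathsf A\xi},\qquad \mathsf A_{\beta\beta'}=\sum_\alpha\langle a_{\alpha\beta}a_{\alpha\beta'}\rangle_X .$$
The matrix $\mathsf A$ is positive semidefinite and its absolute row sums are at most $\frac14$. Its eigenvalues therefore lie in $[0,\frac14]$. Also $\mathrm{tr}\,\mathsf A\le\frac14\sum J_{\alpha\beta}^2$. With a standard Gaussian vector $g$ and $\cosh x\le e^{x^2/2}$,
$$\big\langle e^{\xi\cdot\mathsf A\xi}\big\rangle_\xi=\big\langle e^{\sqrt2\,\xi\cdot\mathsf A^{1/2}g}\big\rangle_{\xi,g}\le\big\langle e^{g\cdot\mathsf Ag}\big\rangle_g=\det(1-2\mathsf A)^{-1/2}\le e^{2\,\mathrm{tr}\,\mathsf A}.\qquad∎$$

*Proof of Theorem 2.* The constant $C$ may change from line to line.

**Step 1: the solution.** This step follows Dolbeault [14]. The factor $\kappa$ restricts (2) to $k^2\le U$, where by (1) the measure has total mass at most $\nu=16U/\pi$. For $0\le f\le1$ we can write
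$$Q_s=(1-f_s)\nu_s^+-f_s\nu_s^-,\qquad 0\le\nu_s^\pm\le\nu ,$$
and $\nu_s^\pm$ are Lipschitz functionals of $f$ in the supremum norm. Picard iteration along trajectories gives a unique global solution with values in $[0,1]$. Along a trajectory, $f_s$ and $1-f_s$ stay above $e^{-\nu t}$ times their initial values.

The integrand of (2) is built from $\kappa$ and translates of $f$, and the flow is an isometry. Hence $m(t)=\max_s\sup_{\|z-\tilde z\|\le l}|f_s(z,t)-f_s(\tilde z,t)|$ satisfies
$$m(t)\le m(0)+C\int_0^t(l+m)\,dt' .$$
By Gronwall's lemma $f$ remains Lipschitz. Thus for $t\le t_*$, on the retained cells,
$$C^{-1}\le f_s\le1-C^{-1},\qquad|f_s-\bar f_s|\le Ch . \tag{11}$$

**Step 2: momentum transfers.** Consider the measure $B\,d^3k\,d\Pi$ on $k^2\le U$. At fixed $\theta$, the vector $\boldsymbol\Delta=\mathbf k'-\mathbf k$ is isotropic and has length $\ell k$, with $\ell=2|\sin(\theta/2)|$. Its density is
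$$\ell^{-3}B(\Delta/\ell)\le\frac{8\pi}{\ell^2\Delta},$$
and vanishes unless $\ell\ge\Delta/\sqrt U$. Integrating over $\theta$ with bounded $b$ gives a density of at most $C/\Delta^2$. The same holds for $\mathbf k'+\mathbf k$, with $\ell=2\cos(\theta/2)$. For any $\boldsymbol\Delta_0$ we conclude that
$$\text{measure of }\{|\mathbf k'\mp\mathbf k-\boldsymbol\Delta_0|\le Ch\}\le\frac{C'h^3}{(\Delta_0+h)^2}. \tag{12}$$

**Step 3: relative entropy.** Let $G$ be the product density in which a site has weight $f_s(z,t)$ if it holds a particle at $z$, and weight $1-\bar f_s$ if it is empty. Define
$$H(t)=\int d\lambda\,F\ln(F/G),\qquad H(0)=0 .$$
At fixed $h$ the rates are bounded and $F$ stays between positive constants, so $H$ can be differentiated. The inequality $\ln x\le x-1$ gives $F\mathcal L\ln(F/G)\le G\mathcal L(F/G)$. By (8) and the symmetry of $\mathcal L$,
$$\frac{dH}{dt}\le\langle\mathcal V\rangle_F,\qquad\mathcal V=\frac{\mathcal LG}{G}-\partial_t\ln G .$$
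For any $\tau>0$ the entropy inequality then gives
$$\frac{dH}{dt}\le\frac1\tau\Big(H+\ln\langle e^{\tau\mathcal V}\rangle_G\Big). \tag{13}$$
We shall show that the last logarithm is at most $Cnh^2$ for some $\tau$ independent of $h$.

Let $u_1=\hat f_\uparrow$ and $u_2=\hat f_\downarrow$. Let $u_3(z)$ and $u_4(z)$ be the indicators that the $\uparrow$ site and the $\downarrow$ site at $z$ are empty. Under $G$ these four fields have means $f_\uparrow$, $f_\downarrow$, $1-\bar f_\uparrow$ and $1-\bar f_\downarrow$, and we denote their fluctuations by $\delta u_i$. Then
$$\frac{\mathcal LG}G=\frac1w\int dM_0\,\Xi\;u_1(z_1)u_2(z_2)u_3(z_3)u_4(z_4), \tag{14}$$
where
$$\Xi=\frac{\mathcal D}{f_1f_2(1-\bar f_3)(1-\bar f_4)},\qquad \mathcal D=f_3f_4(1-\bar f_1)(1-\bar f_2)-f_1f_2(1-\bar f_3)(1-\bar f_4).$$
The indices now refer to the points $z_1,\dots,z_4$. By (11), $|\Xi|\le C$.

We split each field into mean and fluctuation, and group the terms by the first two factors that carry a fluctuation:
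$$\frac{\mathcal LG}G=\mathcal T_0+\sum_i\mathcal T_i+\sum_{i<j}\mathcal T_{ij}.$$
The term $\mathcal T_0$ contains only means, and $\mathcal T_i$ contains $\delta u_i$ and three means. The term $\mathcal T_{ij}$ contains $\delta u_i$ and $\delta u_j$, means in the other places before $j$, and the full fields after $j$.

**Step 4: constant and linear terms.** Since $\mathcal D$ is odd under the exchange in (P1), $\mathcal T_0=0$. Let $Q^h_\uparrow(z_1)$ be the integral of $\mathcal D$ against $M_0$ at fixed $z_1$, and define $Q^h_\downarrow$ likewise. Using (P1) for $\mathcal T_3$,
$$\mathcal T_1+\mathcal T_3=\frac1w\int d^6z\,Q^h_\uparrow\Big(\frac{\delta u_1}{f_\uparrow}-\frac{\delta u_3}{1-\bar f_\uparrow}\Big). \tag{15}$$
The cells move with the flow, so the $\uparrow$ part of $\partial_t\ln G$ is exactly (15) with $Q_\uparrow$ in place of $Q^h_\uparrow$. The same holds for $\downarrow$.

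By (P3), at fixed $z_1$ the points $z_2,z_3,z_4$ lie within $Ch$ of those in (2). By (P2) they are integrated with the same measure, except for two omitted sets. The set $k\le\omega d$ has measure $O(h^2)$. The proposals removed from $M$ have $|\mathbf k'-\mathbf k|\le Ch$, so by (12) they have measure $O(h)$. Since $f$ and $\kappa$ are Lipschitz, (11) gives
$$|Q^h_s-Q_s|\le Ch .$$
Hence $\mathcal V_1=\sum_i\mathcal T_i-\partial_t\ln G$ is a sum of $n$ independent centred terms, each bounded by $Ch$. Hoeffding's lemma gives, for all $\tau$,
$$\ln\langle e^{\tau\mathcal V_1}\rangle_G\le C\tau^2nh^2 . \tag{16}$$

**Step 5: nonlinear terms.** Colour each site red or blue by an independent fair coin. Let $\mathcal T^c_{ij}$ be the part of $\mathcal T_{ij}$ in which $z_1,z_2$ lie in red sites and $z_3,z_4$ in blue sites. The four sites are distinct, so $\mathcal T_{ij}$ is the average of $16\,\mathcal T^c_{ij}$ over colourings.

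For a fixed colouring, the four fields depend on disjoint sets of sites and are independent. We condition on the fields after $j$. Since $j\ge2$, these are indicators and are bounded by one. Then
$$\mathcal T^c_{ij}=\sum_{\alpha\beta}K_{\alpha\beta}(X_\alpha,X_\beta),$$
where $\alpha$ and $\beta$ run over the sites of fields $i$ and $j$, and $K$ is centred in each argument. We claim that
$$|K_{\alpha\beta}|\le J_{\alpha\beta}=\frac{Ch^3\,\mathbb 1\{|\mathbf x_\alpha-\mathbf x_\beta|\le Ch\}}{(|\mathbf p_\alpha-\mathbf p_\beta|+h)^2}, \tag{17}$$
where $(\mathbf x_\alpha,\mathbf p_\alpha)$ is any chosen point of cell $\alpha$ at time $t$.

The indicator comes from (P3). Centring costs at most a factor of four, so we may estimate the kernel with $u_i,u_j$ in place of $\delta u_i,\delta u_j$. There are three cases.

- For $(i,j)=(1,2)$ the kernel is at most $C\Gamma\le Ch^3/k$. Where $\Gamma\ne0$ we have $|\mathbf p_\alpha-\mathbf p_\beta|+h\le Ck\le C'$. This gives (17).
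- For $(i,j)=(3,4)$ it is at most $Cw^{-1}M(z_3\in\alpha,\,z_4\in\beta)$. By (P1) this is at most $C\sup_{\alpha\times\beta}\Gamma$, and the first case applies.
- For $i\le2<j$ the other incoming particle is integrated against its bounded mean. The kernel is at most $C$ times the measure of $\{z_j\in\beta\}$ at fixed $z_i$. Since $\mathbf p_j-\mathbf p_i$ equals $\pm(\mathbf k'-\mathbf k)$ or $\pm(\mathbf k'+\mathbf k)$ up to $O(h)$, (P2) and (12) give (17).

The cells have volume $h^6$ and diameter $O(h)$, so sums over cells are bounded by integrals:
$$\sum_\beta J_{\alpha\beta}\le C\int_{p\le C}\frac{d^3p}{(p+h)^2}\le\Lambda,\qquad\sum_\beta J_{\alpha\beta}^2\le Ch^3\int\frac{d^3p}{(p+h)^4}\le Ch^2 .$$
Here $\Lambda$ is independent of $h$, and the column sums obey the same bound. Lemma 2 applies uniformly in the colouring and in the conditioned fields, and gives
$$\ln\big\langle e^{\mathcal T^c_{ij}/4\Lambda}\big\rangle_G\le Cnh^2 . \tag{18}$$

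**Step 6: conclusion.** The function $\mathcal V$ is the sum of $\mathcal V_1$ and the six terms $\mathcal T_{ij}$. Choose $\tau$ so that $7\cdot16\,\tau=1/(4\Lambda)$. The functional $\ln\langle e^{(\cdot)}\rangle_G$ is convex, so (16) and (18) give $\ln\langle e^{\tau\mathcal V}\rangle_G\le Cnh^2$. Eq. (13) and Gronwall's lemma yield
$$H(t)\le Cnh^2,\qquad t\le t_* . \tag{19}$$

Since $G$ is a product, the relative entropies of the single sites add up to at most $H$. The Pinsker and Cauchy–Schwarz inequalities then give
$$\int d^6z\,|\langle\hat f_s\rangle-f_s|\le w\sqrt{2nH}\le Ch .$$

For the second bound, let $S=w^{-1}\int O(\hat f_s-f_s)$. Under $G$ this is a sum of at most $n$ independent centred terms, each with range at most $2$. Hoeffding's lemma and a Gaussian integration give $\langle e^{S^2/4n}\rangle_G\le\sqrt2$. By the entropy inequality,
$$w^2\langle S^2\rangle_F\le4w^2n\,(H+1)\le Ch^2 .\qquad∎$$

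### 4.5 Removing the cutoff

The cutoff can be removed after the limit $h\to0$, as long as the equation without cutoff has a solution with a thermal tail.

**Proposition 3.** *Let $f$ solve (2) with $U=\infty$, and suppose that $0\le f_s\le\min(1,A_0e^{-\varepsilon/T_0})$ for $t\le t_*$. Let $f^U$ be the solution with cutoff $U$ and the same initial data. There is $c_0>0$ such that, for large $U$ and $t\le t_*$,*
$$\eta(t)\equiv\sum_s\int_{\mathbb R^6}|f^U_s-f_s|\le e^{1-c_0U}.$$

*Proof.* Put $e_s=|f_s^U-f_s|\le1$, with indices as in (2). The loss integrands of the two equations differ by at most
$$e_1f_2+f_1e_2+f_1f_2(e_3+e_4)+(1-\kappa)f_1f_2+e_1e_2 .$$
The gain integrands give the same contribution by symmetry.

By (1), the integral $\int B\,e^{-\varepsilon_2/T_0}d^3p_2$ is uniformly bounded. Also $f_1f_2\le A_0^2e^{-(\varepsilon_3+\varepsilon_4)/T_0}$. The terms linear in $e$ therefore contribute at most $C\eta$ to $\dot\eta$. The term with $1-\kappa$ contributes at most $Ce^{-U/2T_0}$.

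For the last term let $n_s(\mathbf x)=\int e_s\,d^3p$. Since $0\le e_s\le1$, comparison with a filled ball gives
$$\int\frac{e_s(\mathbf p')\,d^3p'}{|\mathbf p-\mathbf p'|}\le Cn_s^{2/3},\qquad n_s^{5/3}\le C\int p^2e_s\,d^3p .$$
So this term contributes at most $C\sum_s\int\varepsilon\,e_s$. Both solutions conserve the total energy. As in [15], this gives, for any $\varepsilon_*\ge0$,
$$\sum_s\int\varepsilon\,e_s=2\sum_s\int\varepsilon\,(f_s-f_s^U)_+\le2\varepsilon_*\eta+Ce^{-\varepsilon_*/2T_0}.$$

Set $\zeta=\eta+e^{-U/2T_0}$ and choose $\varepsilon_*=2T_0\ln(1/\zeta)$. While $\zeta\le1$ we have $\dot\zeta\le C\zeta(1-\ln\zeta)$. Hence $1-\ln\zeta(t)\ge e^{-Ct}(1+U/2T_0)$. For large $U$ this keeps $\zeta<1$ up to $t_*$ and proves the claim. ∎

### 4.6 Comparison of the collisional setups

By Theorem 2, setups A, E and AE with the same $b$ agree up to $O(\tilde N^{-1/6})$ for every bounded one-particle observable. Within our scheme, this turns the numerical observation of [1] into a theorem and extends it to the new rule.

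The condition on $b$ cannot be dropped. Ref. [1] does not specify the law of the rotation angle, and a natural choice would be the uniform one, $b=1/2\pi$. By (3) this gives $d\sigma/d\Omega\propto1/\sin\theta$, which is not $s$-wave scattering.

To see the effect, let $Y_l$ be a harmonic polynomial of degree $l$. Its average under $\Pi$ is $\langle P_l(\cos\theta)\rangle\,Y_l(\mathbf k)$, with $P_l$ the Legendre polynomial. In a non-degenerate gas, the collisional rate of change of the corresponding moment is therefore proportional to $1-\langle P_l\rangle$:

| Moment | $b=\frac14\lvert\sin\theta\rvert$ | $b=1/2\pi$ |
|---|---|---|
| Relative momentum of the spin clouds, $l=1$ | $1$ | $1$ |
| Momentum quadrupole $p_x^2-p_y^2$, $l=2$ | $1$ | $3/4$ |

For an explicit example, take both spins with initial distribution $\epsilon\,\exp(-x^2-\sum_ip_i^2/2T_i)$, where $T_x>T_y$. The collisional rate of change of $\sum_s\int(p_x^2-p_y^2)f_s$ at $t=0$ is
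$$-(1-\langle P_2\rangle)\,I\,\epsilon^2+O(\epsilon^3).$$
The constant $I$ is positive and independent of $b$, because the Gaussian average of $k_x^2-k_y^2$ over each sphere is positive. For small $\epsilon$ the two limiting equations thus have different solutions. By Theorem 2 the difference between the two simulations persists as $\tilde N\to\infty$.

With a uniform angle, collisions in a non-degenerate gas relax the momentum quadrupole 25% too slowly. The instantaneous spin drag is unaffected, so a comparison of centre of mass motions, as in [1], is insensitive to this error. The correct choice is to draw $\cos\theta$ uniformly and give $\theta$ a random sign.

### 4.7 Outlook

The constant in Theorem 2 depends on $t_*$, $U$, the trap, the initial data and the shape of the cells, and we have not evaluated it. The practical accuracy at a given $\tilde N$ remains to be measured, and smooth observables may converge faster than (10). Theorem 1 establishes stationarity but gives no relaxation time.

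The convergence proof does not cover closest approach timing or Gaussian smearing. An anharmonic trap or a mean field would shear the co-moving cells and requires a further idea. As for any Boltzmann description, the results apply physically only to the normal phase.

## 5. Conclusion

A rotation combined with a rescaling of the relative coordinates gives collisions that conserve energy and angular momentum in any harmonic trap. Exclusion cells that move with the flow enforce the Pauli principle without smearing. Together they give a simulation whose thermal state is known exactly and whose Fermi sea is stable. It converges to the inhomogeneous Boltzmann equation with an energy cutoff at the rate $\tilde N^{-1/6}$, uniformly in the scattering length. Among the three collision rules considered, the limit depends only on the distribution of the scattering angle, which must be $\frac14|\sin\theta|$ for $s$-wave collisions.
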